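\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}

\title[Generically Multiply Transitive Actions]{Generically multiply transitive actions on an abelian group of finite Morley rank: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berkman and Borovik showed that if a group of finite Morley rank acts faithfully, definably and generically $m$-transitively on an elementary abelian $p$-group of Morley rank $n\leqslant m$, with $p$ odd, then $m=n$ and the action is that of $\GL_n(F)$ on $F^n$, with $F$ algebraically closed. We give a short proof from textbook facts, without induction on the rank and without classification or identification theorems. The field is constructed directly, as the ring of endomorphisms commuting with the group.
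\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the following theorem of Berkman and Borovik \cite{bbmain}, which they reached in the four papers \cite{bbgeneric,bbpseudo,bbsharp,bbmain}.

\begin{theorem}\label{main}
Let $p$ be an odd prime and $V$ an infinite elementary abelian $p$-group of Morley rank $n$. Suppose that a group $G$ of finite Morley rank has a faithful, definable and generically $m$-transitive action on $V$ by automorphisms, where $m\geqslant n$. Then $m=n$, the group $V$ is an $n$-dimensional vector space over a definable algebraically closed field $F$, and $G=\GL(V)\simeq\GL_n(F)$ in its natural action.
\end{theorem}

The original proof has three stages. In \cite{bbmain}, the action is shown to be generically sharply $m$-transitive. This uses good tori and the classification of modules of rank $2$ and $3$ \cite{deloro,bingo,frecon}. The sharp case is treated in \cite{bbsharp} by induction on $n$. There the group is recognised through the theory of pseudoreflection actions \cite{bbpseudo}, which rests in turn on an identification theorem for Chevalley groups \cite{bbgeneric}. The later extension to solvable groups $V$ in \cite{bbsolvable} takes Theorem~\ref{main} as an input.

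None of these results is used here. Apart from the basic properties of rank, we need only the standard facts on $2$-subgroups and the theorems of Reineke and Macintyre, all stated in Section~\ref{sec:facts}.

The plan is as follows. A generic tuple $(a_1,\dots,a_m)$ gives commuting reflections and a decomposition of $V$ into subgroups $V_i\ni a_i$ of rank $1$. We prove that the stabiliser of $a_1$ fixes the whole of $V_1$. Hence every $\lambda\in V_1$ gives a well-defined map $ga_1\mapsto g\lambda$. These maps turn out to be additive, and they are the scalars. The new ingredient that makes this possible is Lemma~\ref{tworeflections}, on pairs of reflections.

The first step (Section~\ref{sec:prelim}) follows Berkman and Borovik, and is proved again in full. The symmetry of the generic orbit comes from \cite[Lemma~3.1]{bbsharp}. The idea of lifting the sign changes to a finite $2$-group and decomposing $V$ under it comes from \cite{bbmain}, which builds on \cite{borovik}. Section~\ref{sec:proof} uses two classical ideas: Weil's extension of a generically defined homomorphism, and the construction of a field from commuting endomorphisms, as in Schur's Lemma and Zilber's Field Theorem \cite[Theorem~9.1]{bn}.

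Theorem~\ref{main} answers Problems 12 and 13 of Borovik and Cherlin \cite{borche} for modules of odd prime exponent. Its role in their conjecture on generically $(n+2)$-transitive actions is explained in \cite{bbmain}. Our general references are \cite{abc} and \cite{bn}.

\section{Useful Facts}\label{sec:facts}

All groups and actions are definable in a fixed group of finite Morley rank, possibly with additional structure. Groups act on the left, and $G_x$ denotes the stabiliser of $x$ in $G$.

\begin{definition}
A definable subset $Y$ of a definable set $X$ is \emph{generic} if $\rk(X\setminus Y)<\rk X$. An action on $X$ is \emph{generically $m$-transitive} if it has a generic orbit on $X^m$.
\end{definition}

A finite intersection of generic subsets is generic. In particular, an action has at most one generic orbit, and a generic subgroup is the whole group.

We freely use the additivity of rank, and the fact that a group is connected exactly when it has Morley degree $1$. The image of a connected group under a definable homomorphism is connected. So if this image lies in a connected group $L$ of rank $1$, it is either trivial or equal to $L$.

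The first fact is one of the axioms of rank.

\begin{fact}[{\cite[Section 4.1]{bn}}]\label{uniform}
In a uniformly definable family of sets, the sizes of the finite members are bounded.
\end{fact}

By a Sylow $2$-subgroup we mean a maximal $2$-subgroup.

\begin{fact}\label{sylow}
Let $D$ be a group of finite Morley rank.
\begin{itemize}
\item[(a)] {\rm\cite[Lemma I.2.18]{abc}} If $K$ is a definable normal subgroup of $D$, then every $2$-element of $D/K$ is the image of a $2$-element of $D$.
\item[(b)] {\rm\cite[Propositions I.6.2, I.6.4, I.6.11]{abc}} The Sylow $2$-subgroups of $D$ are locally finite and conjugate.
\end{itemize}
\end{fact}

\begin{fact}[{Reineke; \cite[Corollary 6.6]{bn}}]\label{reineke}
A connected group of Morley rank $1$ is abelian.
\end{fact}

\begin{fact}[{Macintyre; \cite[Theorem 8.1]{bn}}]\label{macintyre}
An infinite field of finite Morley rank is algebraically closed.
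\end{fact}

\section{Reflections of elementary abelian $p$-groups}

In this section, $p$ is an odd prime and $G$ is a definable group of automorphisms of a connected elementary abelian $p$-group $V$. We compute in the ring $\End V$, which has characteristic $p$.

\subsection{Sections of rank one}

A non-zero endomorphism of a connected group of rank $1$ can have a non-zero kernel, as $x\mapsto x^p-x$ does on an algebraically closed field of characteristic $p$. The next lemma excludes this in the cases we need.

\begin{lemma}\label{kernel}
Let $r$ be a definable endomorphism of a connected abelian group $L$ of rank $1$, with $\ker r\ne0$. If the subgroups $\ker r^{p^k}$, $k\geqslant0$, belong to a uniformly definable family, then $r=0$.
\end{lemma}

\begin{proof}
Otherwise $r$ is surjective and its kernel has finite order $d>1$. Then $\ker r^{p^k}$ has order $d^{p^k}$, contrary to Fact~\ref{uniform}.
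\end{proof}

\begin{lemma}\label{fixedpoint}
Let $U<W\leqslant V$ be definable subgroups such that $L=W/U$ is connected of rank $1$. If $g\in G$ normalises $U$ and $W$ and fixes a non-zero element of $L$, then $g$ centralises $L$.
\end{lemma}

\begin{proof}
We have $(g-1)^{p^k}=g^{p^k}-1$. The kernels of these maps on $L$ belong to the uniformly definable family of subgroups $C_L(h)$, $h\in N_G(U)\cap N_G(W)$. Apply Lemma~\ref{kernel} to $g-1$.
\end{proof}

\subsection{Pairs of reflections}

We call an involution $\sigma\in G$ a \emph{reflection} if $[V,\sigma]=(\sigma-1)V$ has rank $1$. This subgroup is connected, and $\sigma$ acts on it as $-1$.

\begin{lemma}\label{tworeflections}
Let $\sigma,\tau\in G$ be reflections, and suppose that $\tau$ fixes a non-zero element of $[V,\sigma]$. Then $\tau$ centralises $[V,\sigma]$, or $\sigma$ centralises $[V,\tau]$.
\end{lemma}

\begin{proof}
Put $L=[V,\sigma]$, $x=\sigma\tau$ and $r=x+x^{-1}+2$. For $u\in L$ we have $\sigma u=-u$, so
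\[
ru=\sigma\tau u-\tau u+2u=(\sigma-1)(\tau-1)u.
\]
Thus $r$ maps $L$ into $L$ and kills a non-zero element of $L$. Since $x$, $x^{-1}$ and $2$ commute,
\[
r^{p^k}=x^{p^k}+x^{-p^k}+2.
\]
Hence the kernels of the maps $r^{p^k}$ on $L$ belong to the uniformly definable family
\[
\{\,u\in L : hu+h^{-1}u+2u=0\,\},\qquad h\in G.
\]
By Lemma~\ref{kernel}, $rL=0$; that is, $\sigma$ centralises $(\tau-1)L$. But $(\tau-1)L$ is a definable connected subgroup of $[V,\tau]$, so it equals $0$ or $[V,\tau]$. These are the two alternatives of the lemma.
\end{proof}

\section{Preliminary Results}\label{sec:prelim}

For the rest of the paper, $G$ and $V$ satisfy the hypotheses of Theorem~\ref{main}. We fix a tuple $\bar a=(a_1,\dots,a_m)$ in the generic orbit $A\subseteq V^m$.

\subsection{Generic orbits}

A coordinate projection of a generic orbit is a generic orbit. So $G$ has a generic orbit $Y$ on $V$, which contains all the $a_i$; in particular, $a_i\neq0$. If $m\geqslant2$, then $G$ also has a generic orbit $B$ on $V^2$, which contains all pairs $(a_i,a_j)$ with $i\ne j$.

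\begin{lemma}\label{orbits}
The following hold.
\begin{itemize}
\item[(a)] $V$ is connected and $V=Y+Y$.
\item[(b)] $A$ is invariant under the natural action of $\GL_m(\mathbb Z)$ on $V^m$.
\item[(c)] If $m\geqslant2$ and $x\in Y$, then $B(x)=\{\,y:(x,y)\in B\,\}$ is a generic orbit of $G_x$ on $V$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The generic set $Y$ meets every coset of $V^\circ$. As it is an orbit and $V^\circ$ is $G$-invariant, $Y\subseteq V^\circ$. Hence $V=V^\circ$. For each $v\in V$, the generic sets $Y$ and $v-Y$ meet, so $v\in Y+Y$.

(b) An element of $\GL_m(\mathbb Z)$ is a definable permutation of $V^m$ commuting with $G$. It therefore preserves the unique generic orbit.

(c) Each $B(x)$ is a $G_x$-orbit, and $B(gx)=gB(x)$. If one of the sets $V\setminus B(x)$, $x\in Y$, had rank $n$, then all of them would, and $V^2\setminus B$ would have rank $2n$.
\end{proof}

\subsection{Commuting reflections}

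\begin{lemma}\label{frame}
We have $m=n$ and $V=V_1\oplus\dots\oplus V_n$, where $V_i$ is a definable connected subgroup of rank $1$ containing $a_i$. For each $i$, there is a reflection $\sigma_i\in G$ which inverts $V_i$ and centralises all $V_j$ with $j\ne i$.
\end{lemma}

\begin{proof}
Let $D=\{\,g\in G: ga_i=\pm a_i\text{ for all }i\,\}$, and define characters $\chi_i:D\to\{\pm1\}$ by $ga_i=\chi_i(g)a_i$. By Lemma~\ref{orbits}(b), the homomorphism $\chi=(\chi_1,\dots,\chi_m)$ maps $D$ onto $\{\pm1\}^m$.

Let $S$ be a Sylow $2$-subgroup of $D$. By Fact~\ref{sylow}, every element of $\{\pm1\}^m$ is the image of a $2$-element of $D$, and this element has a conjugate in $S$. Conjugate elements have the same image, so $\chi(S)=\{\pm1\}^m$. Since $S$ is locally finite, it has a finite subgroup $P$ with $\chi(P)=\{\pm1\}^m$.

As $p$ is odd, we can form the definable endomorphisms
\[
e_i=\frac1{|P|}\sum_{g\in P}\chi_i(g)\,g .
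\]
They are orthogonal idempotents, because the $\chi_i$ are distinct on $P$. So the sum of the connected subgroups $V_i=e_iV$ is direct. Each $V_i$ contains $e_ia_i=a_i\ne0$, and hence has rank at least $1$. Since $m\geqslant n$ and $V$ is connected, it follows that $m=n$, that each $V_i$ has rank $1$, and that their sum is $V$.

Finally, $P$ acts on $V_j$ through $\chi_j$. Take $\sigma_i\in P$ with $\chi_i(\sigma_i)=-1$ and $\chi_j(\sigma_i)=1$ for $j\ne i$.
\end{proof}

We keep this notation and put $H_i=\bigoplus_{j\ne i}V_j$. Then
\begin{equation}\label{eq:frame}
C_V(\sigma_i)=H_i\qquad\text{and}\qquad [V,\sigma_i]=V_i=\bigcap_{j\ne i}C_V(\sigma_j).
\end{equation}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The stabiliser of a generic vector}

\begin{proposition}\label{stabiliser}
For each $i$, the stabiliser $G_{a_i}$ centralises $V_i$.
\end{proposition}

\begin{proof}
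We may take $i=1$. Write $C=G_{a_1}$ and $N=N_C(V_1)$. By Lemma~\ref{fixedpoint}, it is enough to prove that $N=C$. This is clear if $n=1$, so let $n\geqslant2$.

Let $g\in C\setminus N$. Then $gV_1\not\leqslant V_1$, so by \eqref{eq:frame} some $\sigma_j$ with $j\geqslant2$ does not centralise $gV_1=[V,g\sigma_1g^{-1}]$. However, $\sigma_j$ fixes $a_1=ga_1\in gV_1$. By Lemma~\ref{tworeflections}, $g\sigma_1g^{-1}$ centralises $V_j$, and in particular $g^{-1}a_j\in H_1$. Thus
\[
C\setminus N\subseteq\bigcup_{j\geqslant2}\{\,g\in C: g^{-1}a_j\in H_1\,\}.
\]
For $j\geqslant 2$, the map $g\mapsto g^{-1}a_j$ sends $C$ onto $B(a_1)$, which has rank $n$ by Lemma~\ref{orbits}(c). Its fibres are cosets of one subgroup, so they all have rank $\rk C-n$. Since $\rk H_1=n-1$, each set in the union has rank less than $\rk C$. Hence the subgroup $N$ is generic in $C$, and $N=C$.
\end{proof}

\subsection{Construction of the scalars}

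Let $F$ be the ring of all endomorphisms of $V$ which commute with $G$.

\begin{proposition}\label{scalars}
For each $\lambda\in V_1$ there is a unique $\varphi_\lambda\in F$ with $\varphi_\lambda(a_1)=\lambda$. The map $(\lambda,v)\mapsto\varphi_\lambda(v)$ is definable.
\end{proposition}

\begin{proof}
By Lemma~\ref{orbits}(a), every $v\in V$ can be written as $ga_1+ha_1$ with $g,h\in G$, and then $\varphi_\lambda(v)$ has to be $g\lambda+h\lambda$. So uniqueness and definability will follow from existence.

If $n=1$, then $G_{a_1}=1$ by Proposition~\ref{stabiliser}. Hence $G$ is in definable bijection with $Y$ and has rank and degree $1$. By Fact~\ref{reineke}, $G$ is abelian. Write $\lambda=ga_1+ha_1$ and take $\varphi_\lambda=g+h$.

Now let $n\geqslant2$. By Proposition~\ref{stabiliser}, the rule $f(ga_1)=g\lambda$ defines a map $f:Y\to V$ which commutes with $G$. We claim that
\begin{equation}\label{eq:additive}
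x+y\in Y\quad\text{and}\quad f(x+y)=f(x)+f(y)\qquad\text{for all }(x,y)\in B.
\end{equation}
As $B$ is an orbit, it suffices to check this for $(a_1,a_2)$. Put $b=a_1+a_2$. For $i=1,2$, Lemma~\ref{orbits}(b) provides $t_i\in G$ which sends $a_i$ to $b$ and fixes every $a_j$ with $j\ne i$. In particular, $b\in Y$. By Proposition~\ref{stabiliser}, $t_i$ centralises $H_i$. It also fixes the non-zero element $a_i+H_i$ of $V/H_i$, so it centralises $V/H_i$ by Lemma~\ref{fixedpoint}. Therefore
\[
f(b)=t_if(a_i)\equiv f(a_i)\pmod{H_i},\qquad i=1,2.
\]
For $j\ne i$, the reflection $\sigma_j$ fixes $a_i$ and hence $f(a_i)$. So $f(a_i)\in V_i$ by \eqref{eq:frame}, and the components of $f(b)$ in $V_1$ and $V_2$ are $f(a_1)$ and $f(a_2)$. For $j\geqslant3$, the reflection $\sigma_j$ fixes $b$ and hence $f(b)$, so the component of $f(b)$ in $V_j$ is $0$. This proves \eqref{eq:additive}.

It remains to extend $f$ to $V$. Let $x_1,\dots,x_k\in Y$. By Lemma~\ref{orbits}(c), the set of $z\in V$ such that
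\[
(x_i,\;z+x_1+\dots+x_{i-1})\in B\qquad\text{for }i=1,\dots,k
\]
is generic. For every such $z$, repeated use of \eqref{eq:additive} gives
\[
f(x_1)+\dots+f(x_k)=f(z+x_1+\dots+x_k)-f(z).
\]
Any two sequences in $Y$ admit a common $z$, so the left-hand side depends only on the sum $x_1+\dots+x_k$. Since $V=Y+Y$, the rule
\[
\varphi_\lambda(x_1+\dots+x_k)=f(x_1)+\dots+f(x_k)
\]
defines an endomorphism of $V$. It commutes with $G$ and sends $a_1$ to~$\lambda$.
\end{proof}

\subsection{The field and the group}

\begin{lemma}\label{field}
The ring $F$ is a definable algebraically closed field acting definably on $V$, and $a_1,\dots,a_n$ is a basis of $V$ over $F$.
\end{lemma}

\begin{proof}
Every element of $F$ preserves each $V_i=[V,\sigma_i]$. So by Proposition~\ref{scalars}, the map $\lambda\mapsto\varphi_\lambda$ is an isomorphism from $V_1$ onto the additive group of $F$. Moreover, $\varphi_\lambda\varphi_\mu=\varphi_{\varphi_\lambda(\mu)}$. Thus $F$ is a definable ring of rank and degree $1$, and it acts definably on $V$.

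If $\lambda\ne0$, then $\varphi_\lambda(V_1)\ne0$, so $\varphi_\lambda(V_1)=V_1$. Choosing $\mu\in V_1$ with $\varphi_\lambda(\mu)=a_1$, we get $\varphi_\lambda\varphi_\mu=1$. Hence $F$ is a division ring. Its multiplicative group has rank and degree $1$, so $F$ is commutative by Fact~\ref{reineke}, and algebraically closed by Fact~\ref{macintyre}.

Each $Fa_i$ is a definable subgroup of rank $1$ in $V_i$. So $Fa_i=V_i$, and $V=Fa_1\oplus\dots\oplus Fa_n$.
\end{proof}

By the definition of $F$, we have $G\leqslant\GL(V)$. Conversely, let $h\in\GL(V)$. It is given by a matrix over $F$, so it is definable, and $hA$ is generic in $V^n$. Hence $hA$ meets $A$; that is, $hg\bar a=g'\bar a$ for some $g,g'\in G$. Since $\bar a$ is a basis, $hg=g'$, and so $h\in G$.

Thus $G=\GL(V)$. Together with Lemmas~\ref{frame} and~\ref{field}, this proves Theorem~\ref{main}. \qed

\end{document}
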